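# The Devil's Staircase of Spin-Orbit-Coupled Lattice Bosons: Existence, Step Widths and Breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit-coupled bosons in an optical lattice form stripes whose wavenumber has been predicted to lock at every rational multiple of π. We study the global minimizers of the lattice Gross-Pitaevskii energy rigorously, with no ansatz for densities or phases. At weak Rabi coupling Ω and any interaction strength, we prove that all rational steps are present, apart from at most countably many values of Ω, and we obtain their leading widths exactly. This staircase is incomplete, which disproves the claim that the ground state is always commensurate. At strong Rabi coupling the outcome depends on an interaction scale proportional to Ω³. Well above it, the staircase is complete and has fractal dimension zero. In a wide window below it, density modulations remove every step between wavenumbers 0 and π/3.

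---

Competition between two periods governs many modulated structures, from adsorbed layers to helical magnets. Ultracold atoms with synthetic spin-orbit coupling (SOC) [1] offer a tunable example. Their condensates can form stripes [2], and an optical lattice supplies a second period.

Yamamoto, Spielman and Sá de Melo [3] found numerically that the stripe wavenumber $\bar q$ has several plateaux as a function of the SOC momentum, and they predicted a Devil's staircase. Yamamoto, Bannai, Furukawa and Sá de Melo [4] later argued that umklapp scattering always makes the ground state commensurate, and estimated a fractal dimension by box counting. Neither work contains a proof. Similar staircases are known in Josephson ladders [5–8]. There the densities are frozen and one angle per site remains, so Aubry-Mather theory [9,10] applies; for recent work on completeness in that theory, see [11]. That theory does not directly cover a condensate, whose density is a second variable.

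In this Letter, we first find coordinates in which the energy has the order structure of Aubry-Mather theory, density included, and use them to prove that the steps exist. Secondly, we show that the staircase is incomplete at weak Rabi coupling and compute its step widths. Lastly, we identify one regime where it is complete and one where it breaks down.

We take the model of Ref. [3] at zero detuning, with hopping $t$, chemical potential $\mu$, SOC momentum $(k,0,0)$ and repulsions $U>U_{\uparrow\downarrow}\ge0$. We measure densities in units of $2t/(U+U_{\uparrow\downarrow})$ and set

$$h=\frac{\hbar\Omega}{2t},\qquad G=\frac{\mu}{t}+6>0,\qquad \gamma=\frac{U-U_{\uparrow\downarrow}}{U+U_{\uparrow\downarrow}}.$$

At $h=0$, $G$ equals $(U+U_{\uparrow\downarrow})\rho/2t$, where $\rho$ is the filling. Transverse hopping adds only nonnegative gradient terms, so minimizers are uniform along $y$ and $z$. The condensate energy of one line, up to a constant and a factor, is

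$$E=\sum_j\Big[|\psi_{j+1\uparrow}-e^{-ik}\psi_{j\uparrow}|^2+|\psi_{j+1\downarrow}-e^{ik}\psi_{j\downarrow}|^2+\tfrac12(n_j-G)^2+\tfrac\gamma2m_j^2+2h\,{\rm Re}\,\psi_{j\uparrow}^*\psi_{j\downarrow}\Big],\tag{1}$$

where $n_j$ and $m_j$ are the sum and difference of $|\psi_{j\uparrow}|^2$ and $|\psi_{j\downarrow}|^2$.

A *ground state* is a bounded sequence whose energy cannot be lowered by changing finitely many sites and multiplying all sites to their right by a common phase. Every bulk limit of global minimizers on long open chains has this property. The symbol $C$ denotes sufficiently large constants, which may depend on $\gamma$.

We begin with two regimes, each with $0\le h\le H$. In the *weak regime*, $G$ and $\gamma$ are arbitrary and $H=H(G,\gamma)$ is sufficiently small. In the *stiff regime*, $H$ is arbitrary and $G\ge C(1+H)^3$.

**Theorem 1 (existence).** *In either regime, every ground state has the form*

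$$\psi_{j\uparrow}=e^{i\chi}z_j^*/\sqrt2,\qquad \psi_{j\downarrow}=-e^{i\chi}z_j/\sqrt2,\qquad z_j=r_je^{i\theta_j},\tag{2}$$

*with $r_j>0$ and $|\theta_{j+1}-\theta_j-k|<\pi/2$. There is a continuous function $\bar q(k)$, common to all ground states, such that*

$$|\theta_{j+n}-\theta_j-n\bar q|\le6\pi\quad\text{for all }j,n.\tag{3}$$

*For each irreducible fraction $\zeta/\eta$, and all but finitely many $h\in(0,H]$, the equality $\bar q=\pi\zeta/\eta$ holds on an interval of $k$ of positive length. There are no exceptions with $h\ge2$.*

Outside a countable set of $h$, all steps are therefore present at once. Since $\bar q(-k)=-\bar q(k)$ and $\bar q(k+\pi)=\bar q(k)+\pi$, the range $0\le k\le\pi/2$ determines the staircase. The steps need not fill this range.

**Theorem 2 (incompleteness).** *For fixed $G$ and $\gamma$, the Lebesgue measure of the set of $k\in[0,\pi/2]$ with rational $\bar q/\pi$ tends to zero as $h\to0$.*

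Thus the conclusion of Ref. [4] that ground states are always commensurate fails at every interaction strength.

To give the step widths, we put $D_n=4\sin^2(n\pi\zeta/\eta)$ and write $[\,\cdot\,]_n$ for the coefficient of $\xi^n$. We define $A=\sum_nA_n\xi^n$ and $B=\sum_nB_n\xi^n$ by $A_0=B_0=1$ and, for $1\le n<\eta$,

$$D_nA_n+G[(AB-1)A]_n=0,\qquad D_nB_n+G[(AB-1)B]_n=A_{n-1}.\tag{4}$$

Each order is a linear system with determinant $D_n(D_n+2G)>0$. The $\eta$-particle umklapp coefficient is $\Gamma_\eta=-(G/\eta)[A^2]_{\eta-1}$, which also depends on $\zeta$. For example,

$$\Gamma_1=-G,\qquad \Gamma_2=\frac{G^2}{8(G+2)},\qquad \Gamma_3=-\frac{G^3(4G+9)}{9(2G+3)^3}.$$

**Theorem 3 (widths).** *For each $\zeta/\eta$, the coefficient $\Gamma_\eta$ is nonzero for all but finitely many $G>0$. When it is nonzero, the set $\{k:\bar q=\pi\zeta/\eta\}$ contains one interval and is contained in another, both of length*

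$$\frac4\pi\sqrt{\frac{2|\Gamma_\eta|}{G}}\;h^{\eta/2}\,[1+o(1)]\qquad(h\to0).\tag{5}$$

In particular, the chiral superfluid step of Ref. [3], at $\bar q=\pi/2$, has leading width $(\hbar\Omega/\pi t)\sqrt{G/(G+2)}$. The exponent $\eta/2$ is the one expected from sine-Gordon treatments of lock-in [8,12]. Theorems 2 and 3 also hold at fixed filling, with $G$ replaced by $(U+U_{\uparrow\downarrow})\rho/2t$.

We turn next to strong Rabi coupling.

**Theorem 4 (completeness and breakdown).** *Let $h\ge C$ and $0\le k\le\pi/2$.*

*(a) If $G\ge Ch^3$, then $\bar q$ is continuous and nondecreasing, with a step at every rational value of $\bar q/\pi$. The set of $k$ with irrational $\bar q/\pi$ has measure zero and box dimension zero.*

*(b) If $Ch^2\le G\le h^3/C$, ground states still have the form (2), but $(\theta_N-\theta_0)/N$ has no limit point in $(0,\pi/3)$ as $N\to\infty$, for any $k$.*

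In case (b), the vortices that make up the stripes deform the density, and the deformation binds them at a distance of three sites. The stripe wavenumber therefore jumps over infinitely many steps. Amplitude-induced attraction is known in continuum theories of charge-density waves [13]. Here it also shows that the power $H^3$ in the stiff regime of Theorem 1 cannot be lowered.

In summary, we proved the staircase predicted in Ref. [3] in two regimes and computed its leading step widths. We also showed that the same model can give an incomplete staircase, a complete one, or a jump. All results concern the mean-field energy (1), and Theorems 1 and 4 are at fixed chemical potential. We have not made the constants explicit, decided whether exceptional values of $h$ actually occur, or proved monotonicity outside Theorem 4(a).

**References**

[1] Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).
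[2] J.-R. Li *et al.*, Nature **543**, 91 (2017).
[3] D. Yamamoto, I. B. Spielman and C. A. R. Sá de Melo, arXiv:1708.09186.
[4] D. Yamamoto, K. Bannai, N. Furukawa and C. A. R. Sá de Melo, arXiv:2201.05372.
[5] M. Kardar, Phys. Rev. B **33**, 3125 (1986).
[6] J. J. Mazo, F. Falo and L. M. Floría, arXiv:cond-mat/9504015.
[7] C. Denniston and C. Tang, arXiv:cond-mat/9507015.
[8] E. Orignac and T. Giamarchi, arXiv:cond-mat/0011497.
[9] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
[10] J. N. Mather, Bol. Soc. Brasil. Mat. **21**, 59 (1990).
[11] T. Shi and J. Xue, arXiv:2605.00305.
[12] P. T. Bolokhova and A. V. Syromyatnikov, arXiv:2601.22343.
[13] A. E. Jacobs and M. B. Walker, Phys. Rev. B **21**, 4132 (1980).
[14] W. Chou and R. B. Griffiths, Phys. Rev. B **34**, 6219 (1986).
[15] X. Su and R. de la Llave, arXiv:1506.03582.
[16] S. Friedland and J. Milnor, Ergodic Theory Dynam. Systems **9**, 67 (1989).
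[17] M.-C. Arnaud, J. E. Massetti and A. Sorrentino, arXiv:2202.00313.
[18] E. Fontich, R. de la Llave and Y. Sire, arXiv:0903.0311.
[19] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

---

# Supplementary Material

We give here (I) the reduction to one complex field, (II) its order structure, and the proofs of (III) Theorem 1, (IV) Theorems 2 and 3, and (V) Theorem 4. In statements about small $h$, constants may also depend on $G$, locally uniformly, and on $\eta$.

## I. Reduction to one complex field

Define

$$L(z,z')=\min_\pm|z'\mp e^{ik}z|^2+\tfrac12(|z|^2-G)^2-h\,{\rm Re}\,z^2,\qquad E_{mn}=\sum_{j=m}^{n-1}L(z_j,z_{j+1}).$$

A bounded sequence is *minimal* if it minimizes every $E_{mn}$ with fixed ends. As $L$ is even in each argument, we choose signs and phases so that $\varphi_j=\theta_{j+1}-\theta_j-k$ lies in $[-\pi/2,\pi/2]$. We also put $u_j=\ln(r_j/\sqrt G)$. Minimal sequences solve

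$$e^{-ik}z_{j+1}+e^{ik}z_{j-1}+hz_j^*=(|z_j|^2-G+2)z_j,\tag{S1}$$

so two consecutive sites determine the rest.

### A. A priori bounds

**Lemma 1.** *Suppose that (i) $h$ is small at fixed $G$, or (ii) $G\ge C(1+h)^2$. Then each ground state has the form (2) with $z$ minimal. Uniformly in $k$, every minimal sequence satisfies*

$$\text{(i)}\ \ |u_j|+|\varphi_j|\le Ch^{1/4};\qquad\text{(ii)}\ \ |u_j|\le\frac{C(1+h)}{G},\quad\cos\varphi_j\ge\frac1{C(1+h)}.$$

*Proof.* The Euler-Lagrange equation of (1) gives $n_j(n_j-G+2-h)\le2\sqrt{n_j\sup n}$. Hence $\sup n\le G+h$. Write

$$\psi_\uparrow=re^{i(\chi-\theta)}\cos(\tfrac\pi4-\tfrac\beta2),\qquad\psi_\downarrow=-re^{i(\chi+\theta)}\sin(\tfrac\pi4-\tfrac\beta2).$$

Then $m=r^2\sin\beta$, and the Rabi term is $-hr^2\cos\beta\cos2\theta$. In a ground state each $\chi_{j+1}-\chi_j$ is optimal. The coupling across a bond is therefore

$$-2rr'\Big[\cos^2\!\varphi\,\cos^2\tfrac{\beta-\beta'}2+\sin^2\!\varphi\,\sin^2\tfrac{\beta+\beta'}2\Big]^{1/2}.\tag{S2}$$

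(i) Let $N=\lceil h^{-1/2}\rceil$, or let $N\to\infty$ if $h=0$. Replace $N$ consecutive sites by a helix of zero energy at $h=0$. This shows that the nonnegative terms of (1) sum to at most $C$ on any such window. Every window thus contains a site where they are at most $C/N$.

Between two such sites, at distance between $N$ and $5N$, insert a state with constant moduli $\sqrt{G/2}$ and linear phases that match at the ends. Its energy is at most $C/N+CNh$. Hence each nonnegative term is $O(h^{1/2})$, and $|u|+|\varphi|+|\beta|=O(h^{1/4})$.

(ii) Setting $r^2=G$ and $\beta=0$ at one site gives

$$\tfrac12(n-G)^2+\tfrac\gamma2m^2\le CG+h(|n-G|+|m|).$$

Thus $|u|+|\beta|\le CG^{-1/2}$, and (S2) equals $-2G[\,|\cos\varphi|+O(G^{-1/2})]$. Now average the energy changes under $\theta_{j+1}\to\theta_{j+1}\pm\delta$. The average of $|\cos(\varphi\pm\delta)|$ is $\max(|\cos\varphi|\cos\delta,|\sin\varphi|\sin\delta)$, so

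$$0\le2\cos\varphi_j-2|\sin\varphi_j|\sin\delta+(1+4h)\delta^2+CG^{-1/2}.$$

Taking $\delta=1/(2+8h)$ bounds $\cos\varphi_j$ from below as claimed.

The same comparisons, with $\beta\equiv0$, apply to minimal sequences. In case (ii), Eq. (S1) then improves the density bound to $|r_j^2-G|\le C(1+h)$.

It remains to show that $\beta\equiv0$. Relative to $\beta=0$, the term (S2) can lower the energy by at most $rr'(\sin^2\varphi/\cos\varphi)(\beta^2+\beta'^2)/2$. The Rabi term can lower it by at most $hr^2\beta^2/2$. In both cases the cost $\gamma r^4\sin^2\beta/2$ exceeds these gains by a fixed multiple of $\beta^2$.

Setting $\beta=0$ on $[-N,N]$ therefore bounds $\sum_{|j|\le N}\beta_j^2$ by a constant times the sum of $\beta_j^2$ over $|j|=N,N+1$. This shows first that $\beta$ is square summable, and then that it vanishes. The optimal $\chi$ is then constant. ∎

### B. Effective potentials

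Radial projection onto a disc $|z|^2\le R^2$ with $R^2\ge G+h$ does not increase $L$. On such a disc, the equation

$$\Phi(z')+e_0=\min_z[\Phi(z)+L(z,z')]$$

has an even Lipschitz solution [14], by Schauder's theorem. Its Lipschitz constant is locally uniform in the parameters. Extending $\Phi$ by the projection, we obtain

$$\tilde L(z,z')=L(z,z')-e_0+\Phi(z)-\Phi(z')\ge0.\tag{S3}$$

A sequence is *calibrated* by $\Phi$ if $\tilde L=0$ on all its bonds. Calibrated sequences exist by compactness, and they are minimal. Comparing with one of them shows that every minimal sequence obeys

$$\sum_j\tilde L(z_j,z_{j+1})<\infty,\qquad E_{0N}=Ne_0+O(1).\tag{S4}$$

Thus $e_0$ is the least energy per site.

## II. Order structure

Throughout Secs. II and III we work in the weak or the stiff regime.

### A. Spiral coordinates

For $0<\alpha<\pi/4$, set

$$x_j=(a_j,b_j)=(\theta_j+u_j\cot\alpha,\ \theta_j-u_j\cot\alpha).$$

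Sequences are compared componentwise, with $x<y$ meaning strict inequality in every component. The symbols $\wedge$ and $\vee$ denote componentwise minimum and maximum. Let $K$ be the set of sequences with

$$|a_j-b_j|\le\delta,\qquad|a_{j+1}-a_j-k|\le\varphi_*,\qquad|b_{j+1}-b_j-k|\le\varphi_*.$$

This set is convex and closed under $\wedge$ and $\vee$. It is invariant under the shift $\tau$ and under addition of $\pi$.

**Lemma 2.** *There are $\alpha$, $\varphi_*<\pi/2$ and $\delta\le1/2$, independent of $k$ and $h$, with two properties. Minimal sequences lie in $K$ with a uniform margin. On $K$, every mixed derivative of the energy in two distinct coordinates at equal or adjacent sites is strictly negative.*

*Proof.* We have $2\cos\alpha\,\partial_{a,b}=\cos\alpha\,\partial_\theta\pm\sin\alpha\,\partial_u$. The mixed derivatives across a bond are

$$-\frac{r_jr_{j+1}}{2\cos^2\alpha}\cos(\varphi_j+\nu),\qquad\nu\in\{0,\pm2\alpha\}.$$

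At one site,

$$\partial_{a_j}\partial_{b_j}E=\frac{r_j^2}{\cos^2\alpha}\Big[\frac{r_{j+1}\cos\varphi_j+r_{j-1}\cos\varphi_{j-1}}{2r_j}+h\cos2\theta_j-(2r_j^2-G+2)\sin^2\alpha\Big].$$

On $K$ we have $|\varphi_j|\le\varphi_*$ and $|u_j|\le\delta/2$. Negativity therefore follows from

$$\varphi_*+2\alpha<\pi/2,\qquad e^\delta+H<(2Ge^{-\delta}-G+2)\sin^2\alpha.$$

In the weak regime, choose $\alpha<\pi/4$ with $(G+2)\sin^2\alpha>1$, which is possible for every $G>0$. Then take $\varphi_*$ and $\delta$ small, and finally $H$ small.

In the stiff regime, Lemma 1 gives $|\varphi_j|\le\pi/2-4\alpha$ with $\alpha=1/[C(1+H)]$. Take $\varphi_*=\pi/2-3\alpha$ and $\delta=1/2$. If $G/(1+H)^3$ is large enough, both inequalities hold and $|u_j|\cot\alpha\le\alpha/4$. ∎

Two standard consequences follow [9]. First, integrating the mixed derivatives gives, for $x,y\in K$,

$$\Delta(x,y):=E_{mn}(x\wedge y)+E_{mn}(x\vee y)-E_{mn}(x)-E_{mn}(y)\le0,\tag{S5}$$

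provided that $x$ and $y$ are comparable at each end site. If $x-y$ is merely bounded, then $\Delta\le O(1)$.

Second, there is a *comparison principle*: two solutions $x\le y$ of (S1) in $K$ are equal or satisfy $x<y$. Indeed, subtracting their equations at a coordinate where they touch shows that they touch at all neighboring coordinates.

We shall also use a *crossing rule*: two sequences calibrated by the same $\Phi$ cannot satisfy $x<y$ far to the left and $x>y$ far to the right. Otherwise (S3) and (S5) would make $x\wedge y$ calibrated. It would solve (S1) and agree with $x$ on the left but not on the right, which is impossible.

### B. The stripe wavenumber

Let $x$ and $y$ be minimal. Suppose that $y_m\le x_m-2\pi$ and $y_n\ge x_n+2\pi$ for some $m<n$. Put $p=\min\{\max(y-x,0),2\pi\}$, so that $x+p$ and $y-p$ lie in $K$. On any bond the four entries of $y-x$ differ by less than $2\pi$. They are therefore all nonnegative or all at most $2\pi$, and bond by bond

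$$E_{mn}(x+p)+E_{mn}(y-p)-E_{mn}(x)-E_{mn}(y)=\Delta(x,y)+\Delta(x+2\pi,y)\le0.$$

As complex sequences, $x+p$ and $y-p$ have the same ends as $x$ and $y$. Hence $x+p$ also minimizes $E_{mn}$ and solves (S1). It agrees with $x$ at $m$ and $m+1$, so $p_n=0$. This contradicts $p_n=2\pi$.

By adding multiples of $\pi$ and exchanging $x$ with $y$, we conclude that the phase difference of two minimal sequences oscillates by at most $6\pi$. So, for fixed $n$, the values of $\theta_{j+n}-\theta_j$ over all $j$ and all minimal sequences lie in an interval of length $6\pi$. Their supremum is subadditive in $n$ and their infimum is superadditive. This proves (3). Limits of minimal sequences are minimal, so (3) also makes $\bar q$ continuous in $(k,h)$.

**Lemma 3.** *There is a sequence that is calibrated by every $\Phi$ and comparable with all its translates $\tau^nx-l\pi$. Any two periodic minimal sequences are comparable.*

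*Proof.* If $x$ and $y$ are minimal, then $x-y$ is bounded. By (S4) and (S5), $\tilde L$ is summable along $x\wedge y$. Any limit $(x',y')$ of the pair under shifts tending to $+\infty$, modulo $\pi$, thus has $x'$, $y'$ and $x'\wedge y'$ calibrated. The comparison principle gives $x'\wedge y'=x'$ or $y'$.

Apply this along one sequence of shifts to all translates $y$ of $x$. For a periodic pair, the limit can be taken to be the pair itself. ∎

### C. Sliding families

Let $X:\mathbb R\to\mathbb R^2$ be smooth, with $X'>0$ and $X(s+\pi)=X(s)+\pi$. Let $Z(s)=\sum_mZ_me^{ims}$ be the corresponding complex field, and write $\langle\cdot\rangle$ for the average over $s$. When the sequences $x_j^s=X(s+j\omega)$ lie in $K$, define

$$f(\omega)=\langle L(X(s),X(s+\omega))\rangle,\qquad c=f'(\omega)=2\sum_mm\sin(m\omega-k)|Z_m|^2,\tag{S6}$$

where the derivative is at fixed $X$. The next lemma adapts the principle that ordered families of equilibria are minimizers [15].

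**Lemma 4.** *Suppose that all $x^s$ lie in $K$ and solve (S1). They are all minimal if and only if $c=0$.*

*Proof.* By (S1), the derivative $\partial_sE_{0N}(x^s)$ consists of two end terms. They are periodic in $s$, with averages $-c$ and $c$. In particular, $E_{0N}(x^s)=Nf(\omega)+O(1)$. If the $x^s$ are minimal, then $f(\omega)=e_0$. Since $f\ge e_0$ everywhere by (S3), $c=0$.

Conversely, let $c=0$ and let $y$ be minimal. Follow $E_{0N}(y\wedge x^s)$ as $s$ increases, from $x^s\le y$ to $x^s\ge y$ on $[0,N]$. Each moving interior coordinate contributes a nonnegative derivative, by Lemma 2 and (S1).

At each end, the contribution equals the corresponding periodic end term up to some value of $s$. It vanishes after a further $s$-interval of bounded length. Since $c=0$, its integral is $O(1)$.

Hence $E_{0N}(y)\ge Nf(\omega)-O(1)$, so $f(\omega)=e_0$. Then $\langle\tilde L\rangle=0$, and every $x^s$ is calibrated. ∎

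## III. Existence of the steps

Fix $q_0=\pi\zeta/\eta\in[0,\pi/2]$ and put $Tx=\tau^\eta x-\pi\zeta$. Let $\mathcal P$ be the set of minimal sequences with $Tx=x$. It is strictly ordered by Lemma 3, and its members are calibrated by every $\Phi$.

### A. A missing step forces infinite degeneracy

The following lemma is an analogue of Mather's criterion [10].

**Lemma 5.** *If $\{k:\bar q=q_0\}$ contains no interval, then $\mathcal P$ is infinite modulo $\pi$ at some $k_*$ with $\bar q(k_*)=q_0$. For $\eta\ge3$, we can take $0<k_*<\pi/2$.*

*Proof.* By connectedness, some $k_*$ is a limit both of points with $\bar q>q_0$ and of points with $\bar q<q_0$. For $\eta\ge3$ we apply this within $[0,\pi/2]$, where the symmetries give $\bar q(0)=0$ and $\bar q(\pi/2)=\pi/2$. Along subsequences, normalized effective potentials converge to effective potentials $\Phi^+$ and $\Phi^-$ at $k_*$.

Where $\bar q>q_0$, Lemma 3 gives a calibrated $x$ with $Tx>x$, and $T^mx\to\pm\infty$ as $m\to\pm\infty$. Fix any angle $\theta_*$, translate suitably, and pass to the limit. At $k_*$ we obtain a $\Phi^+$-calibrated $x$ with

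$$Tx\ge x,\qquad\theta_0(x)\le\theta_*\le\theta_0(Tx).$$

By (3), the monotone sequence $T^mx$ is now bounded. Its two limits belong to $\mathcal P$, which is therefore nonempty.

Suppose that $\mathcal P$ is finite modulo $\pi$, and list it as $\dots<P_i<P_{i+1}<\dots$. Choose $\theta_*$ strictly between $\theta_0(P_i)$ and $\theta_0(P_{i+1})$. By the crossing rule, the resulting sequence $x^{(i)}$ tends to $P_i$ on the left and to $P_{i+1}$ on the right. In the same way, there is a $\Phi^-$-calibrated $y^{(i)}$ that goes from $P_{i+1}$ to $P_i$.

The function $g=\Phi^+-\Phi^-$ is constant along each $P_i$. Along $x^{(i)}$, the nonnegative quantities (S3) formed with $\Phi^-$ sum to $g(P_{i+1})-g(P_i)$. These differences sum to zero over one period in $i$. So $x^{(i)}$ is also calibrated by $\Phi^-$. It crosses $y^{(i)}$, which violates the crossing rule. ∎

### B. A resonance condition

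We examine complex periodic solutions near infinity, as is done for Hénon maps [16]. Here the leading equations are degenerate, and a resonance condition remains.

**Lemma 6.** *Let $h>0$, and let $0<k<\pi/2$ if $\eta\ge3$. If $\mathcal P$ is infinite modulo $\pi$, then $\eta\ge3$ and*

$$\sin^2k+h^2/4=\sin^2k_0,\tag{S7}$$

*where $k_0$ belongs to a finite subset of $(0,\pi/2]$ that depends only on $\eta$. In particular, $h<2$.*

*Proof.* Treat $w_j=z_j^*$ as an independent variable. With $v_j=z_jw_j-G+2$, the equations are

$$e^{-ik}z_{j+1}+e^{ik}z_{j-1}+hw_j=v_jz_j,\qquad e^{ik}w_{j+1}+e^{-ik}w_{j-1}+hz_j=v_jw_j,$$

together with $(z,w)_{j+\eta}=(-1)^\zeta(z,w)_j$. An infinite complex affine algebraic set is unbounded. So there are solutions with sup norm $M\to\infty$ and $(z,w)/M\to(\hat z,\hat w)\ne0$.

If $\hat z_j\neq0$, the first equation keeps $v_j$ bounded. Hence $\hat w_j=0$, and the second equation gives

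$$e^{ik}\hat w_{j+1}+e^{-ik}\hat w_{j-1}+h\hat z_j=0.$$

If $\hat w_j\ne0$, the same holds with $z\leftrightarrow w$ and $k\to-k$.

Take a maximal run of sites on which the nonzero entry $g_j$ is alternately $\hat z_j$ and $\hat w_j$. Set $g=0$ outside the run. On the run,

$$c_jg_{j+1}+c_{j-1}g_{j-1}+hg_j=0,$$

where $c_j$ alternates between $e^{ik}$ and $e^{-ik}$. Put $\Lambda=h^2/2-\cos2k$.

Suppose the run is infinite. Then $\eta$ is even, $g_{j+\eta}=-g_j$, and $g_{j+2}+g_{j-2}=2\Lambda g_j$. Hence $\Lambda=\cos[2\pi(2m+1)/\eta]$ for some integer $m$. For $\eta=2$ this gives $h^2=-4\sin^2k$, which is impossible.

Suppose the run is finite. Its length is at most $\eta$, and equals 1 if $\eta\le2$. Its tridiagonal determinant must vanish. In terms of Chebyshev polynomials of the second kind, induction gives this determinant as

$$hU_n(\Lambda)\ \ \text{for length }2n+1,\qquad U_n(\Lambda)+e^{\pm2ik}U_{n-1}(\Lambda)\ \ \text{for length }2n.$$

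Length 1 is impossible because $h>0$. Even length is impossible because $\sin2k\ne0$ and $U_n,U_{n-1}$ have no common zero. Hence $U_n(\Lambda)=0$ for some $n\le\eta$.

In all cases $\Lambda$ lies in a finite subset of $[-1,1]$. Writing $\Lambda=-\cos2k_0$ gives (S7). ∎

### C. The exceptions are finite

Parametrize $T$-periodic sequences by their mean phase $s=\eta^{-1}\sum_{j=0}^{\eta-1}(\theta_j-jq_0)$. At a member of $\mathcal P$, the Hessian of the periodic energy is positive semidefinite. By Lemma 2 and the Perron-Frobenius theorem, its kernel is trivial or spanned by a positive vector. It is therefore positive definite at fixed $s$.

The implicit function theorem gives a locally unique critical point at fixed $s$, analytic in $(s,k,h)$. Let $V(s)$ be its energy per site. At this point

$$\partial_{r_j}E=0,\qquad\partial_{\theta_j}E=V'(s).\tag{S8}$$

Suppose that $\mathcal P$ is infinite modulo $\pi$. The map $s$ is injective on $\mathcal P$, with a continuous inverse by compactness. Near an accumulation point of $s(\mathcal P)$, analyticity forces $V\equiv e_0$. The accumulation points thus form a nonempty open and closed set, and $s(\mathcal P)=\mathbb R$. In this situation we say that $(k,h)$ *carries a circle*. This is a closed condition.

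By uniqueness, the members of a circle are $X(s+jq_0)$, and $X'>0$ by the description of the kernel. The family (S8) continues analytically around the whole circle to nearby $(k,h)$. By Lemma 4, a nearby point carries a circle exactly when $V'\equiv0$ and $c=0$. Both conditions are analytic.

The point $(q_0,0)$ carries the circle $Z=\sqrt Ge^{is}$. The rotation $z\to e^{is}z$ moves $s$ into the Rabi term. So, near this point, $V$ and $Z(s)e^{-is}$ are convergent power series in

$$\xi=he^{2is}\quad\text{and}\quad\xi^*.\tag{S9}$$

In particular, $|Z_m|\le C(Ch)^{|m-1|/2}$, and only odd $m$ occur.

*Proof of Theorem 1.* Equations (2) and (3) have been proved. Lemmas 5 and 6 settle the cases $\eta\le2$ and $h\ge2$.

Let $\eta\ge3$, and suppose that the step is missing for infinitely many $h\in(0,H]$. Then infinitely many points of one curve (S7) carry a circle. Every such point has $0<k<\pi/2$, where the curve is an analytic graph over $h$. By the identity theorem, their accumulation points form an open and closed subset of the arc $0\le h\le H$ of this curve. The circles therefore extend to $h=0$. There $\bar q=k$, so $k_0=q_0$.

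For small $h$, Eq. (S7) now gives $q_0-k=h^2/(4\sin2q_0)+O(h^4)$. On the other hand, (S6) gives

$$c=2|Z_1|^2\sin(q_0-k)+2|Z_{-1}|^2\sin(q_0+k)+6|Z_3|^2\sin(3q_0-k)+O(h^4).$$

The first term is positive and of order $h^2$, and the next two are nonnegative. This contradicts $c=0$. ∎

## IV. Weak Rabi coupling

### A. Incommensurate ground states

Equation (S1) defines an analytic exact symplectic map $F$ in the variables $(\theta\bmod\pi,r)$ and their conjugate momenta. We use the following theorem of Ref. [18].

> Let $\omega$ be Diophantine and let $\iota$ be an analytic embedding of a circle. Suppose that $\iota$ has an approximately invariant splitting into stable, unstable and two-dimensional center bundles, and nonzero twist. Suppose that the error $\epsilon=\|F\circ\iota-\iota(\cdot+\omega)\|$ in a complex strip is small enough. Then an exact solution lies within $C\epsilon$ of $\iota$ in a narrower strip, and it is locally unique up to translation of its argument. The constants depend only on the Diophantine constants, the strips, and bounds on $F$, $\iota$, the splitting and the twist.

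At $h=0$ there are helices $Z=re^{is}$ with frequency $\omega$ and $r^2=G-2+2\cos(\omega-k)$. For $\omega=k$, the linearized equations are

$$\delta\theta_{j+1}+\delta\theta_{j-1}=2\,\delta\theta_j,\qquad\delta r_{j+1}+\delta r_{j-1}=(2+2G)\,\delta r_j.$$

The first has nonzero twist and the second is hyperbolic. Both properties persist uniformly for small $|\omega-k|$.

*Proof of Theorem 2.* Let $\mathcal D$ be the set of $\omega\in[0,\pi/2]$ with $|n\omega-\pi l|\ge\kappa n^{-2}$ for all integers $n\ge1$ and $l$. For $\omega\in\mathcal D$, small $|\omega-k|$ and small $h$, the theorem gives an invariant circle equal to the helix plus a correction of size $O(h)$.

Add this same correction to the helix at another such point $(\omega',k')$. The resulting error is $O(h)(|\omega-\omega'|+|k-k'|)$. Apply the theorem again, with local uniqueness. This shows that

$$c-2r^2\sin(\omega-k)\qquad\text{and}\qquad\langle|Z|^2\rangle-r^2\tag{S10}$$

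have size and Lipschitz constant $O(h)$. The same argument allows $G$ to vary as well.

The equation $c=0$ thus has a solution $k(\omega)$ such that $k(\omega)-\omega$ has size and Lipschitz constant $O(h)$. By Lemma 4, $\bar q(k(\omega))=\omega$. The incommensurate set therefore has measure at least $[1-O(h)]\,|\mathcal D|$. Let $h\to0$ and then $\kappa\to0$. ∎

### B. Umklapp coefficients

Consider the family (S8) near $(q_0,0)$. Until the end of Sec. IV, $o(1)$ refers to the limit $(k,h)\to(q_0,0)$. The function $V$ has period $\pi/\eta$ by translation symmetry. It is even by the symmetry $z_j\to z_{-j}^*$. Hence (S9) gives

$$V-\langle V\rangle=\Gamma h^\eta\cos2\eta s+o(h^\eta)\quad\text{in }C^2.\tag{S11}$$

To find $\Gamma$, set $k=q_0$, $Z=\sqrt Ge^{is}A$ and $Z^*=\sqrt Ge^{-is}B$, and keep only the terms free of $\xi^*$. The multiplier in (S8) first appears at order $\xi^\eta$. At lower orders, (S1) and its conjugate are exactly Eqs. (4).

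By stationarity, $\xi\partial_\xi V$ is the average of $-(G/2)\xi_jA(\xi_j)^2$ over the $\eta$ points $\xi_j=\xi e^{2ijq_0}$. Comparing coefficients of $\xi^\eta$ gives $\Gamma=\Gamma_\eta$.

For $n\ge1$ and $G\to0$, induction in (4) gives

$$A_n=(-G)^n[\alpha_n+O(G)],\qquad B_n=(-G)^{n-1}[\beta_n+O(G)].$$

Here $\alpha_0=1$, and with $\nu_n=\sum_{i=0}^{n-1}\alpha_i\beta_{n-i}$,

$$D_n\beta_n=\alpha_{n-1}+\sum_{i=1}^{n-1}\nu_i\beta_{n-i},\qquad D_n\alpha_n=\sum_{i=1}^n\nu_i\alpha_{n-i}.$$

All these numbers are positive, so $[A^2]_{\eta-1}\ne0$ for small $G>0$. As $\Gamma_\eta$ is a rational function of $G$, it has finitely many zeros.

### C. Step widths

Assume that $\Gamma_\eta\ne0$. By Lemma 1 we may restrict to $|k-q_0|\le Ch^{1/4}$. Let $Y_j(s)$ be site $j$ of the family (S8), in the coordinates $(\theta,r)$. Write a sequence as $Y_j(s_j)+(0,w_j)$, and put

$$d_j=s_{j+1}-s_j,\qquad W=V-V_{\min}.$$

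Minimal sequences have $d_j,w_j=O(h^{1/4})$. We claim that, uniformly over all sequences with these bounds,

$$E_{0N}=NV_{\min}+c\,(s_N-s_0)+[1+o(1)]\sum_{j=0}^{N-1}\big[Gd_j^2+W(s_j)+(w_{j+1}-w_j)^2+2Gw_j^2\big]+O(1),\tag{S12}$$

where $c$ is given by (S6) with $\omega=q_0$.

To prove this, expand bond $j$ in $(d_j,w_j,w_{j+1})$ at fixed $s_j$. At $(q_0,0)$, the function $L$ and its gradient vanish along the circle, and its quadratic part is the one in (S12). So the coefficients of order zero and one are $o(1)$, as are their $s$-derivatives. By (S8), the terms linear in $w_j$ cancel between adjacent bonds up to $o(|d_{j-1}w_j|)$.

The term of order zero can be written as

$$L(Y_j,Y_{j+1})=V+F_{j+1}-F_j,$$

where $F_0=0$ and $F_j(s)$ is $\eta$-periodic in $j$. After summation by parts, the coefficient of $d_j$ is $\Pi_j(s_j)$, with

$$\Pi_j=\partial_2L(Y_j,Y_{j+1})\cdot Y_{j+1}'-F_{j+1}',$$

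and the error is $o(d_j^2)$. Equation (S8) gives $\Pi_j-\Pi_{j-1}=V'(1-\partial_s\theta_j)=o(|V'|)$. Since $V'^2\le2\|V''\|_\infty W$, we may replace $\Pi_j$ by $\Pi_0$ at a cost $o(W+d_j^2)$.

Finally, $\Pi_0$ is periodic in $s$, with mean $c$ and derivative $o(1)$. Hence $\sum_j\Pi_0(s_j)d_j=c(s_N-s_0)+o(\sum_jd_j^2)+O(1)$. This proves (S12).

*Proof of Theorem 3.* By (S11),

$$c_*:=2\langle\sqrt{GW}\rangle=\frac4\pi\sqrt{2G|\Gamma_\eta|}\,h^{\eta/2}[1+o(1)].$$

We have $Gd^2+W\ge2\sqrt{GW}\,|d|$, and $\sqrt W$ has Lipschitz constant $o(1)$. The sum in (S12) is thus at least $[1-o(1)]c_*|s_N-s_0|-O(1)$. Since $e_0\le V_{\min}$, it follows that $\bar q=q_0$ whenever $|c|\le(1-\epsilon)c_*$, for fixed $\epsilon>0$ and small $h$.

If $|c|\ge(1+\epsilon)c_*$, take the trial sequence

$$w=0,\qquad d_j=-{\rm sgn}(c)\sqrt{[W(s_j)+\epsilon'h^\eta]/G}.$$

Each term of the sum is at most $2\sqrt{G[W(s_j)+\epsilon'h^\eta]}\,|d_j|$. For small $\epsilon'$ and $h$, this Riemann sum is at most $(1+\epsilon/2)c_*|s_N-s_0|+O(1)$. Hence $e_0<V_{\min}$. By (S12), this excludes $\bar q=q_0$.

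Equation (S6) gives $c(q_0,h)=O(h^2)$ and $\partial_kc=-2G+o(1)$. The step therefore has width $[1+o(1)]c_*/G$, which is (5). ∎

### D. Fixed filling

The function $e_0(G)-G^2/2$ is concave. Minus the mean density of any minimal sequence is a supergradient of it. Prescribing the scaled density $\varrho=(U+U_{\uparrow\downarrow})\rho/2t$ means choosing $G$ so that $-\varrho$ is a supergradient. Since $e_0=O(h)$, we have $G\to\varrho$ as $h\to0$.

For Theorem 2, use (S10) to solve $c=0$ and $\langle|Z|^2\rangle=\varrho$ for $k$ and $G$ together. Again $k(\omega)-\omega$ has size and Lipschitz constant $O(h)$. No other $G$ gives this density at this $k$. Otherwise the same family would be calibrated, and would solve (S1), at two values of $G$.

For Theorem 3, Eq. (S12) and $e_0\le V_{\min}$ show that the mean of $d_j^2+w_j^2$ over a minimal sequence is $O(c^2)$. The mean density of the family (S8) varies with $s$ only by $O(h^\eta)$, by the argument for (S11). Applying this at nearby values of $G$ bounds both one-sided derivatives of the concave function, so

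$$\varrho=\langle|Z|^2\rangle+O(|c|+h^\eta).$$

Thus $G$ lies within $O(|c|+h^\eta)$ of the analytic solution $\hat G(k,h)$ of $\langle|Z|^2\rangle=\varrho$. Since $\partial_Gc=o(1)$, replacing $G$ by $\hat G$ changes $c$ only by $o(|c|+h^\eta)$. The width (5) is unchanged.

## V. Strong Rabi coupling

Throughout this section $h\ge C$, $G\ge Ch^2$ and $0\le k\le\pi/2$. We label states by symbols, following the anti-integrable method [19].

### A. Symbolic description

Let $z$ be minimal. Multiplying (S1) by $z_j^*$ and taking the imaginary part gives $|\sin2\theta_j|\le3/h$. Replacing $z_j$ by $|z_j|$ shows that $\cos2\theta_j>0$. Hence $\theta_j=\pi l_j+\vartheta_j$ with integer $l_j$, and $y_j=(\vartheta_j,u_j)$ lies in the box

$$|\vartheta_j|\le2/h,\qquad|u_j|\le2/h.$$

Since $|\varphi_j|<\pi/2$, the vortex numbers $\sigma_j=l_{j+1}-l_j$ equal 0 or 1. They all vanish if $\kappa:=\pi/2-k$ exceeds $5/h$.

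For any $\sigma\in\{0,1\}^{\mathbb Z}$, put $n_j=Ge^{2u_j}$ and $G'=G-2+h$. Up to a constant per site, the energy on the branch $\sigma$ is

$$E_\sigma=\sum_j\Big[\tfrac12(n_j-G')^2+2hn_j\sin^2\vartheta_j-2(-1)^{\sigma_j}\sqrt{n_jn_{j+1}}\,\sin(\kappa+\vartheta_{j+1}-\vartheta_j)\Big].\tag{S13}$$

We absorb that constant into $e_0$. The branch energy is at least the energy defined by $L$, with equality for minimal sequences.

On the box, $\partial_\vartheta^2E_\sigma=4Gh[1+O(1/h)]$ and $\partial_u^2E_\sigma=4G^2[1+O(1/h)]$. All other second derivatives are $O(G)$. The map

$$\vartheta\mapsto\vartheta-\frac{\partial_\vartheta E_\sigma}{4Gh},\qquad u\mapsto u-\frac{\partial_uE_\sigma}{4G^2}$$

therefore has Lipschitz constant $C/h$ in the sup norm. It moves the origin by at most $1/h$. So $E_\sigma$ has a unique critical point $y(\sigma,k)$ in the box, and this point is smooth in $k$.

The $n$th iterate of the origin lies within $(2/h)(C/h)^n$ of $y$. At site $j$, that iterate depends only on $\sigma_{j-n},\dots,\sigma_{j+n-1}$. We write $\varepsilon(\sigma,k)$ for the $j=0$ term of (S13) at $y(\sigma,k)$.

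### B. The complete staircase

For $0\le\nu\le1$, let $\mathbb E_\nu$ denote the average over the sequences $\sigma_j=\lfloor(j+1)\nu+s\rfloor-\lfloor j\nu+s\rfloor$, with $s$ uniform in $[0,1)$. Put $b(\nu,k)=\mathbb E_\nu\varepsilon$. Then $b\ge e_0$.

When $G\ge Ch^3$, equality holds at $\nu=\bar q/\pi$. To see this, take the sequence of Lemma 3. If $\nu$ is rational, pass to its periodic limit under $T^m$. Comparability with all translates gives $|l_{j+n}-l_j-n\nu|<1$. With $s=\sup_j(l_j-j\nu)$, it follows that $l_j=\lfloor j\nu+s\rfloor$ for all but at most one $j$. The mean energy of this minimal sequence is therefore $b(\nu,k)$.

We need one elementary fact. Let $g$ depend on $n$ consecutive symbols. Then $\mathbb E_\nu g$ is affine between consecutive fractions with denominator at most $n$, and its Lipschitz constant in $\nu$ is at most $Cn^2\sup|g|$. Indeed, the symbols are fixed by the position of $s$ among the points $-j\nu\bmod1$, $0\le j\le n$. These points move with speed at most $n$ and meet only at those fractions.

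*Proof of Theorem 4(a).* Theorem 1 gives continuity and all the steps. Also $\bar q=0$ for $k\le\pi/4$, so let $k\ge\pi/4$. Stationarity and shift invariance give

$$\partial_kb=2G\,\mathbb E_\nu\big[(-1)^{\sigma_0}e^{u_0+u_1}\cos(\kappa+\vartheta_1-\vartheta_0)\big].$$

Expand $y$ in its successive iterates. The zeroth term is $2G(1-2\nu)\sin k$. The rest has Lipschitz constant at most $CG\sum_{n\ge1}n^2(C/h)^n=O(G/h)$ in $\nu$. Hence the slope $S(k)$ of any fixed chord of $b(\cdot,k)$ satisfies

$$S'(k)\le-2G.\tag{S14}$$

Suppose that $k<k'$ and $\bar q(k')<\bar q(k)$. The chord between the two minimizers would have $S(k)\le0\le S(k')$, contradicting (S14). Thus $\bar q$ is nondecreasing.

Now let $I$ be an open interval between consecutive fractions with denominator at most $2N+1$. On $I$, the function $b(\cdot,k)$ is affine up to a term with Lipschitz constant at most $C'2^{-N}$, where $C'$ depends on $G$ and $h$. If $\bar q(k)/\pi\in I$, then $b$ has an interior minimum on $I$. The chord across $I$ then has $|S(k)|\le2C'2^{-N}$. By (S14), such $k$ lie in an interval of length $O(2^{-N})$.

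The incommensurate set is thus covered by $O(N^2)$ intervals of length $O(2^{-N})$. Its measure and box dimension vanish. ∎

### C. Breakdown

Let $Ch^2\le G\le h^3/C$. We may assume that $0\le\kappa\le5/h$. Define

$$\vartheta_j^0=\frac{\sigma_j-\sigma_{j-1}}h,\qquad p_j=\kappa+\vartheta_{j+1}^0-\vartheta_j^0,\qquad v_j=(-1)^{\sigma_j}p_j+(-1)^{\sigma_{j-1}}p_{j-1}-2h(\vartheta_j^0)^2.$$

The density equation of (S13) first gives $n_j-G'=O(1/h)$. The two stationarity equations then give

$$\vartheta_j=\vartheta_j^0+O(h^{-3}),\qquad n_j=G'+v_j+O(h^{-3}).$$

Evaluate (S13) at these approximate values. The first-order errors telescope because $y$ is stationary, and the second-order errors are $O(Gh\cdot h^{-6})$. Up to telescoping terms, the energy at site $j$ is therefore

$$G'\big[2h\sin^2\vartheta_j^0-2(-1)^{\sigma_j}\sin p_j\big]-\tfrac12v_j^2+R_j,\qquad|R_j|\le CGh^{-5}.\tag{S15}$$

Changing symbols beyond distance $n$ changes $R_j$ by at most a fixed power of $h$ times $(C/h)^n$. Combining this with (S15), we can write $R=\sum_nR^{(n)}$, where $R^{(n)}$ has range $n$ and

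$$\sum_n(n+1)\sup|R^{(n)}|\le CGh^{-5}.\tag{S16}$$

The explicit part of (S15), summed over $j$, is a polynomial in the symbols. Each monomial involves at most four consecutive symbols. Apart from constant and linear terms, the coefficients are:

| Monomial | Coefficient |
|---|---|
| $\sigma_j\sigma_{j+1}$ | $(4G'/h)[1+O(1/h)]$ |
| $\sigma_j\sigma_{j+2}$ | $2G'[\,2\sin(\kappa+1/h)-\sin\kappa-\sin(\kappa+2/h)]+O(h^{-2})$ |
| $\sigma_j\sigma_{j+3}$ | $-h^{-2}$ |
| degree 3 or 4 | $O(Gh^{-3})$ |

The second coefficient is at least $G'h^{-3}-Ch^{-2}$, which is positive. The third is the attraction. It comes from $-v_j^2/2$, since $v_j$ contains $(\sigma_{j-2}+\sigma_{j+1})/h$.

Every monomial of degree at least 3 contains an adjacent pair of vortices. So does every configuration with two vortices at distance 3 and another between them. The first coefficient dominates all these contributions.

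*Proof of Theorem 4(b).* Let $e_A$ be the energy per site of the vortex-free sequence, and $e_B$ that of the sequence $\dots001001\dots$. Both are at least $e_0$. Consider a ground state with $N_1$ vortices in $[0,N)$. Let $D$ be the number of gaps between consecutive vortices that differ from 3.

By the table, the explicit part of the energy is at least its value for $3N_1$ sites of pattern $B$ and $N-3N_1$ sites of pattern $A$, plus $h^{-2}D-O(1)$.

The vortices form at most $D+1$ clusters with spacing 3. The sum of $R^{(n)}$ therefore differs from the corresponding combination of $A$ and $B$ values by at most $C(n+1)(D+1)\sup|R^{(n)}|$. With (S16),

$$E_{0N}\ge3N_1e_B+(N-3N_1)e_A+(h^{-2}-CGh^{-5})D-O(1).$$

For $G/h^3$ small enough, the coefficient of $D$ is positive. By (S4), $D$ stays bounded along any sequence of $N$ with $N_1\le N/3$.

Suppose that $N_1/N$ has a limit point in $(0,1/3)$. Then only finitely many gaps to the right of the origin differ from 3. Either the vortices stop, or their spacing is eventually 3. So $N_1/N$ converges to 0 or $1/3$, a contradiction. Since $\theta_N-\theta_0=\pi N_1+O(1)$, the theorem follows. ∎

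Both sides of the excluded interval are reached. At $k=0$ there are no vortices. At $k=\pi/2$, the coefficient of $\sigma_j$ in (S15) is $-(4G'/h)[1+O(1/h)]$. Hence $e_B<e_A$, and the vortex density is at least $1/3$.
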